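\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sY}{\mathscr Y}
\newcommand{\rd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\sn}{\mathsf n}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pr}{\par\noindent{\bf Proof\,:~}}
\newcommand{\epr}{\hfill\rule{5pt}{6pt}\par\medskip}
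\numberwithin{equation}{section}

\begin{document}
\title{Smoluchowski count data determine a L\'evy displacement law\\
up to isometry if and only if the dimension is at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Particles start from a Poisson configuration in $\bR^d$ and move as independent copies of a
L\'evy process. Only the number of particles in one fixed ball is recorded, at equally spaced
times. We ask whether these counts determine the whole law of the motion. Rotations and
reflections of the motion are clearly invisible. We prove that in dimensions $d\le 3$ nothing
else is: the law of the counts determines the particle density and, up to a single orthogonal
transformation, the drift, the diffusion matrix and the jump measure. This holds in a
nonparametric class which contains all processes with a nondegenerate Gaussian part that are
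either centered with finite variance or have all exponential moments. In every dimension
$d\ge 4$ the statement is false, and we give an explicit counterexample. In all dimensions, the
law of the counts in one ball determines the joint law of the counts in all concentric balls.
For $d\le 3$ we deduce that the displacement law can be estimated consistently from a single
record, even if the record only says whether the ball is empty.
\end{abstract}

\section{Introduction}
Consider a large population of particles that move independently according to a common random
law and cannot be told apart. Smoluchowski (1914) studied such motion by counting, at successive
times, the particles found in a fixed region. A count retains no positions, no directions and no
identities. The basic question about this experiment is therefore how much of the law of motion
survives in the counts. We answer this question for a wide class of L\'evy motions and a
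spherical region. The answer depends on the dimension of the space.

\paragraph{The model.}
Let $\{x_j\}$ be the points of a Poisson process of intensity $\lambda\in(0,\infty)$ in $\bR^d$.
Let $Y^{(j)}$ be independent copies of a L\'evy process $Y=\{Y_t,\,t\ge0\}$, independent of the
points $x_j$. If $B$ is the closed ball of radius $r$ centered at the origin, the
\emph{Smoluchowski process} is
\[
 N(t):=\sum_j \one\{x_j+Y^{(j)}_t\in B\},\qquad t\ge0 .
\]
We observe $N(0),N(\Delta),N(2\Delta),\dots$. The radius $r$ and the step $\Delta$ are known and
fixed. The intensity $\lambda$ and the drift, Gaussian matrix and L\'evy measure of $Y$ are unknown.

Call $Y$ and $Y'$ \emph{congruent} if $Y'$ has the law of $OY$ for an orthogonal matrix $O$.
Congruent processes produce the same law of $N$, so the congruence class of $Y$ is the most that
one can hope to identify.

\paragraph{Related literature.}
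The classical theory is surveyed in Kac (1959, Chapter~III). Estimation of velocities and
diffusion coefficients from counts is discussed by Lindley (1956), Ruben (1964) and Bingham and
Dunham (1997). Our starting point is Goldenshluger and Jacobovic (2024). They treat the
finite-dimensional distributions of $N$ for an arbitrary displacement process, and they obtain
risk bounds in two models: for the mean speed and the speed distribution of straight-line motion,
and for the diffusion coefficient of isotropic Brownian motion. All their estimators are built on
the covariance function of $N$. They also observe that, for straight-line motion, a ball reveals
nothing beyond the speed distribution. Counting has recently been revived in soft matter physics;
see Mackay et al.\ (2024) and Cerdin et al.\ (2026), where count fluctuations are used to fit
specific models of motion. We know of no earlier result that recovers a general anisotropic
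displacement law from counts.

Two other groups of uniqueness results are related in spirit. Kwa\'snicki (2020) shows that a
random walk on the line which can take positive values is determined by the restrictions of its
distributions to the positive half-line. The data there are spatial distributions, which counts do
not provide. In scenery reconstruction the motion is known and a coloring of the space is unknown;
see Matzinger and Lember (2006) for cycles and Gross (2020) for Brownian motion on tori. Our
problem reduces to one of a similar type on the sphere, with the characteristic exponent of $Y$ in
the role of the scenery.

The proofs borrow several ideas. The intertwining operator is constructed as in the uniqueness
proof for cyclic representations of $*$-algebras, and plays the part of a transplantation in
isospectral geometry (B\'erard, 1992). The appearance of orthogonal polynomials on the ball in a
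low-frequency limit is familiar from Slepian (1964). Lemma~\ref{lem:flow} is an elementary form of
Egorov's theorem. Lemma~\ref{lem:dist} follows the logic of the boundary control method (Belishev,
2007) and uses a classical property of spherical means (Courant and Hilbert, 1962, Chapter~VI).
Algebras of functions closed under $\nabla f\cdot\nabla g$, and the use of focal points to study
them, come from the theory of isoparametric functions; see Wang (1987) and Mendes and Radeschi (2020).

\paragraph{The paper contribution.}
We work in the class $\sY_d$ of Definition~\ref{def:class}. It imposes no symmetry, smoothness or
parametric form on the L\'evy measure. Our main result has two parts.
\begin{itemize}
\item If $d\le3$, the law of the sampled counts determines $\lambda$ and the congruence class of
$Y$ (Theorem~\ref{th:main}).
\item For every $d\ge4$ there are two non-congruent processes in $\sY_d$ with the same Smoluchowski
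process (Theorem~\ref{th:high}).
\end{itemize}
Thus in the physical dimensions a rotation-invariant detector sees all of the anisotropy of the
motion except its orientation. The covariance function does not contain this information
(Remark~\ref{rem:cov}). On the way we characterize, in every dimension, the pairs of processes in
$\sY_d$ that have the same counts (Theorem~\ref{th:sphere}). We also construct a uniformly
consistent estimator of the displacement law (Theorem~\ref{th:est}).

We do not obtain rates of convergence. Our moment condition excludes centered processes of
infinite variance, and it may fail when a drift is combined with heavy-tailed jumps. These cases,
and regions other than balls, are not settled here.

\paragraph{Organization of the paper.}
Section~\ref{sec:prop} expresses the law of the counts through the semigroup of $Y$. The
identification theorems are stated in Section~\ref{sec:ident}, and estimation is treated in
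Section~\ref{sec:est}. Sections~\ref{sec:proofs} and~\ref{sec:proofs-est} contain the proofs.

\paragraph{Notation.}
Rescaling space and time, we take $r=\Delta=1$. The unit sphere is $\bS$, with $\bS=\{-1,1\}$ if
$d=1$, and $\cH_m\subset L^2(\bS)$ is the space of spherical harmonics of degree $m$. When an
element of $\cH_m$ is evaluated off $\bS$, it is extended as a homogeneous polynomial. A function
and the operator of multiplication by it share one symbol. We write
$\hat f(\xi)=(2\pi)^{-d/2}\int e^{-i\xi\cdot x}f(x)\rd x$ and $Jf(x)=f(-x)$, and regard $L^2(B)$ as
a subspace of $L^2(\bR^d)$. Primes mark objects attached to a second system $(\lambda',Y')$;
derivatives in one variable are marked by dots.

\section{Properties of the Smoluchowski process with L\'evy displacement}\label{sec:prop}

\subsection{Finite-dimensional distributions}
Let $\bE e^{i\xi\cdot Y_t}=e^{-t\psi(\xi)}$. The operator $P_tf(x):=\bE f(x+Y_t)$ is the Fourier
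multiplier $e^{-t\psi}$. On $L^2(B)$ put $K_t:=\one_BP_t\one_B$, and define
\[
 m_Y(t_1,\dots,t_n):=\langle K_{t_1}\cdots K_{t_n}1,\,1\rangle .
\]

\begin{lemma}\label{lem:fdd}
The sequences $\{N(k)\}$ and $\{N'(k)\}$ have the same law if and only if $\lambda=\lambda'$ and
$m_Y=m_{Y'}$ at all positive integer arguments. This is also equivalent to equality in law of the
sequences $\{\one(N(k)=0)\}$ and $\{\one(N'(k)=0)\}$.
\end{lemma}
\pr For a finite set $\pi$ of times and $u_t\in[-1,0]$, Campbell's formula gives
\begin{equation}\label{eq:pgf}
 \ln\bE\prod_{t\in\pi}(1+u_t)^{N(t)}=\lambda\sum_{\emptyset\ne\sigma\subseteq\pi}
 \bE\vol\Big\{\bigcap_{t\in\sigma}(B-Y_t)\Big\}\prod_{t\in\sigma}u_t .
\end{equation}
This is Theorem~2.1 of the arXiv version of Goldenshluger and Jacobovic (2024) in other variables.
For $\sigma=\{t_0<\dots<t_n\}$, the Markov property and the invariance of Lebesgue measure show that
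the expected volume equals $m_Y(t_1-t_0,\dots,t_n-t_{n-1})$; for $n=0$ it is $\vol(B)$. This proves
the first claim. Taking all $u_t=-1$ yields
\begin{equation}\label{eq:void}
 p_\pi:=\bP\{N(t)=0,\ t\in\pi\}=\exp\Big\{-\lambda\,\bE\vol\bigcup_{t\in\pi}(B-Y_t)\Big\},
\end{equation}
and these numbers determine the coefficients in \eqref{eq:pgf} by inclusion--exclusion.
\epr
Formula \eqref{eq:pgf} remains valid when the counts are taken in different balls, with the
corresponding balls inside the intersection.

\subsection{The class of displacement processes}
\begin{definition}\label{def:class}
A L\'evy process $Y$ in $\bR^d$ belongs to $\sY_d$ if
\begin{itemize}
\item[\rm(A1)] $\liminf_{|\xi|\to\infty}\re\psi(\xi)/|\xi|>0$;
\item[\rm(A2)] for some $\theta\in\bR^d$ one has $\bE|Y_1|^2e^{\theta\cdot Y_1}<\infty$ and
$\bE\,Y_1e^{\theta\cdot Y_1}=0$.
\end{itemize}
\end{definition}
Condition (A1) holds whenever the Gaussian matrix is nonsingular, whatever the jumps are. In that
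case (A2) holds for every centered process with finite variance, with $\theta=0$. It also holds for
an arbitrary drift if all exponential moments are finite; then $\theta$ is the minimizer of
$u\mapsto\bE e^{u\cdot Y_1}$.

Put $\kappa:=\ln\bE e^{\theta\cdot Y_1}$. Let $\tilde Y$ be the Esscher transform of $Y$, whose law
on $[0,t]$ has density $e^{\theta\cdot Y_t-t\kappa}$. It is a L\'evy process with the same Gaussian
matrix, and the L\'evy measure $\nu$ of $Y$ is replaced by $e^{\theta\cdot z}\nu(\rd z)$ (Sato, 1999,
Section~33). By (A2), $\tilde Y_1$ is centered and has a covariance matrix $\Sigma$. Tildes mark
the objects attached to $\tilde Y$, and $Q(\xi):=\frac12\xi^T\Sigma\xi$. The law of $Y$ is
determined by $\tilde\psi$ and $\theta$. On compactly supported functions,
\begin{equation}\label{eq:tilt}
 P_t=e^{t\kappa}\,e^{\theta\cdot x}\,\tilde P_t\,e^{-\theta\cdot x}.
\end{equation}

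\begin{lemma}\label{lem:psi}
If $Y\in\sY_d$, then $\tilde\psi\in C^2(\bR^d)$, the matrix $\Sigma$ is positive definite,
$\tilde\psi(\xi)=Q(\xi)+o(|\xi|^2)$ as $\xi\to0$, and
$\re\tilde\psi(\xi)\ge c\min\{|\xi|,|\xi|^2\}$ for some $c>0$.
\end{lemma}
\pr Smoothness and the expansion follow from the two finite moments. Separating the jumps of size
at most one gives $\re\tilde\psi\ge e^{-|\theta|}\re\psi-C$, so $\tilde\psi$ satisfies (A1). If
$\re\tilde\psi(\xi)=0$ or $Q(\xi)=0$ for some $\xi\ne0$, then $\re\tilde\psi(n\xi)=0$ for all
integers $n$, contrary to (A1). The lower bound follows.
\epr

\section{Identification of the displacement law}\label{sec:ident}

\subsection{Reduction to the sphere}
The first theorem holds in every dimension. It shows that two motions with the same counts can
differ only through an operator acting on directions.

\begin{theorem}\label{th:sphere}
For $d\ge1$ and $Y,Y'\in\sY_d$ the following statements are equivalent.
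\begin{itemize}
\item[\rm(a)] The sequences $\{N(k),\,k\ge0\}$ and $\{N'(k),\,k\ge0\}$ have the same law.
\item[\rm(b)] One has $\lambda=\lambda'$ and $\kappa=\kappa'$, and there is a bounded operator $w$
on $L^2(\bS)$ that maps each $\cH_m$ into itself and satisfies, for all $s\ge0$,
\begin{gather}
 w\,\tilde\psi(s\,\cdot)=\tilde\psi'(s\,\cdot)\,w,\label{eq:w1}\\
 w\,e^{-s\theta\cdot\omega}=e^{-s\theta'\cdot\omega},\qquad
 w^*e^{-s\theta'\cdot\omega}=e^{-s\theta\cdot\omega}.\label{eq:w2}
\end{gather}
Here \eqref{eq:w1} is an identity of operators, and \eqref{eq:w2} are identities of functions of
$\omega\in\bS$.
\item[\rm(c)] The counts in all balls centered at the origin, at all times $t\ge0$, have the same
joint finite-dimensional distributions in the two systems.
\end{itemize}
\end{theorem}
Congruent processes correspond to the operators $wh=h\circ O^{-1}$. The remaining question is
whether other operators $w$ can relate non-congruent processes.

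\subsection{Dimensions one, two and three}
\begin{theorem}\label{th:main}
Let $d\le3$ and $Y,Y'\in\sY_d$. The sequences $\{N(k)\}$ and $\{N'(k)\}$ have the same law if and
only if $\lambda=\lambda'$ and $Y$ and $Y'$ are congruent.
\end{theorem}

\begin{remark}\rm
Condition (A1) cannot simply be dropped. Let $Y$ be a compound Poisson process of unit rate with
equally likely jumps $\pm ae_1$, where $a>2$. Then
$m_Y(t_1,\dots,t_n)=\vol(B)\prod_j\bP\{Y_{t_j}=0\}$, which does not depend on $a$.
\end{remark}

\begin{remark}\label{rem:cov}\rm
The covariance function $\lambda m_Y(t)=\lambda\int e^{-t\psi}|\hat\one_B|^2\rd\xi$ is not
sufficient for Theorem~\ref{th:main}. Let $d\in\{2,3\}$ and let $\phi$ be the polar angle in the
$(\xi_1,\xi_2)$-plane. Take a smooth even function $\chi\ge0$ that does not depend on $\phi$ and is
positive exactly on an annulus, or a solid torus, separated from $\{\xi_1=\xi_2=0\}$. For $j=2,4$,
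add to a standard Brownian motion jumps of unit rate with density
$c(1+|z|^2)^{-d-2}+\epsilon g_j(z)$, where $\hat g_j=\chi\cos j\phi$ and $\epsilon>0$ is small. Both
processes lie in $\sY_d$. Their covariance functions agree because $\cos2\phi$ and $\cos4\phi$ are
equally distributed. They are not congruent because $\{\hat g_j>0\}$ has $j$ components.
\end{remark}

\subsection{Higher dimensions}
For $d\ge4$ write $\xi=(\xi_1,\eta,\zeta)\in\bR\times\bR^3\times\bR^{d-4}$ and put
\[
 \Phi(\xi):=\xi_1^4-6\xi_1^2|\eta|^2+|\eta|^4=\re\,(\xi_1+i|\eta|)^4 .
\]
Let $\varphi_a$ be the density of the normal law with mean zero and covariance $aI$. For small
$\epsilon>0$ both functions $\varphi_2\pm\epsilon\,\Phi(\partial)\varphi_1$ are symmetric
probability densities. Let $Y^\pm$ be a standard Brownian motion plus an independent compound
Poisson process of unit rate with this jump density. Then $Y^\pm\in\sY_d$, and
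\begin{equation}\label{eq:pm}
 \psi^\pm(\xi)=\tfrac12|\xi|^2+1-e^{-|\xi|^2}\mp\epsilon\,\Phi(\xi)e^{-|\xi|^2/2}.
\end{equation}

\begin{theorem}\label{th:high}\mbox{}
\begin{itemize}
\item[\rm(i)] For every $d\ge4$ the processes $Y^+$ and $Y^-$ are not congruent, yet for each
$\lambda$ their Smoluchowski processes have the same finite-dimensional distributions.
\item[\rm(ii)] The conclusion of Theorem~\ref{th:main} holds in every dimension if the matrix
$\Sigma$ has $d$ distinct eigenvalues.
\end{itemize}
\end{theorem}

\begin{remark}\rm
The proofs show where the threshold comes from. Let $\alpha$ be the angle between a point of $\bS$
and a fixed axis. For $d=3$ the last ambiguity to be excluded is the exchange of $\cos q\alpha$ and
$-\cos q\alpha$ with $q$ even. It is excluded because $\cos q\alpha$ has nonzero mean over $\bS$.
For $d=4$ this mean vanishes when $q\ge3$, and \eqref{eq:pm} realizes the exchange with $q=4$.
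\end{remark}

\section{Estimation of the displacement law}\label{sec:est}
Let $\mu$ be the law of $Y_1$ and $\vartheta=(\lambda,\mu)$. With $d_P$ the Prokhorov distance, we
use the loss
\[
 \ell(\vartheta,\vartheta'):=|\lambda-\lambda'|+\min_{O}d_P(\mu',\mu\circ O^{-1}),
\]
where $O$ runs over the orthogonal group. Let $\Theta$ be a set of parameters with $Y\in\sY_d$ that
is compact when the laws $\mu$ carry the weak topology. An example is the set defined by
$\lambda\in[L^{-1},L]$, $\bE Y_1=0$, $\bE|Y_1|^2\le L$ and Gaussian matrix at least $L^{-1}I$.

Enumerate the finite subsets of $\{0,1,\dots\}$ containing $0$ as $\pi_1,\pi_2,\dots$. Given
$N(0),\dots,N(n-1)$, estimate the probability $p_\pi(\vartheta)$ in \eqref{eq:void} by
\[
 \hat p_\pi:=\frac1{n-\max\pi}\sum_{i=0}^{n-1-\max\pi}\ \prod_{k\in\pi}\one\{N(i+k)=0\},
\]
and put $\hat p_\pi=0$ if $\max\pi\ge n$. Let $D(p,p'):=\sum_j2^{-j}|p_{\pi_j}-p'_{\pi_j}|$. Fix a
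dense sequence in $\Theta$, and let $\hat\vartheta_n$ be its first term at which
$D(\hat p,p(\vartheta))$ is within $1/n$ of the infimum over $\Theta$.

\begin{theorem}\label{th:est}
If $d\le3$, then $\sup_{\vartheta\in\Theta}\bE_\vartheta\,\ell(\hat\vartheta_n,\vartheta)\to0$ as
$n\to\infty$. If $d\ge4$ and $\Theta$ contains the parameters of $Y^+$ and $Y^-$ with a common
$\lambda$, no estimator is consistent on $\Theta$ for this loss.
\end{theorem}

\section{Proofs for Section~\ref{sec:ident}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:sphere}}
Suppose that a bounded operator $w$ on $L^2(\bS)$ preserves each $\cH_m$. Define $W$ on
$L^2(\bR^d)$ by $(Wf)(s\,\cdot):=w[f(s\,\cdot)]$. Then $W$ and $W^*$ commute with $J$ and with
multiplication by radial functions. On functions $g(|x|)h(x/|x|)$ with $h\in\cH_m$, the Fourier
transform acts on $g$ alone, by a transform that depends only on $m$ and $d$ (Stein and Weiss,
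1971, Theorem~IV.3.10). Hence $W$ and $W^*$ also commute with the Fourier transform and with all
radial Fourier multipliers.

Assume (b). Then $W\tilde P_t=\tilde P_t'W$ for all $t\ge0$. For each centered ball $B_0$, the
operator $W$ maps $\one_{B_0}e^{-\theta\cdot x}$ to $\one_{B_0}e^{-\theta'\cdot x}$, and $W^*$ maps
$\one_{B_0}e^{\theta'\cdot x}$ to $\one_{B_0}e^{\theta\cdot x}$. By \eqref{eq:tilt}, the numbers
\[
 \langle P_{t_1}\one_{B_1}\cdots P_{t_n}\one_{B_n},\one_{B_0}\rangle
 =e^{\kappa\sum t_j}\big\langle \tilde P_{t_1}\one_{B_1}\cdots\tilde P_{t_n}
 (\one_{B_n}e^{-\theta\cdot x}),\,\one_{B_0}e^{\theta\cdot x}\big\rangle
\]
are therefore the same in the two systems, for all centered balls $B_j$ and all $t_j\ge0$. So (c)
follows from \eqref{eq:pgf}. Clearly (c) implies (a).

To show that (a) implies (b), we need a form of the classical formula for Fourier transforms of
Zernike polynomials. Let $\cP_k\subset L^2(B)$ consist of the polynomials of degree at most $k$
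that are orthogonal to all polynomials of degree less than $k$. Let $E_k$ be the orthogonal
projection onto $\cP_k$. Let $\cS_k=\cH_k\oplus\cH_{k-2}\oplus\cdots$ be the space of restrictions
to $\bS$ of homogeneous polynomials of degree $k$, and let $\Pi_k$ be the orthogonal projection of
$L^2(\bS)$ onto $\cS_k$.

\begin{lemma}\label{lem:zernike}
There are a unitary map $Z_k:\cP_k\to\cS_k$ and a function $b_k(s)=\beta_ks^k+O(s^{k+1})$, with
$\beta_k>0$, such that
\[
 \hat p(s\omega)=b_k(s)\,(Z_kp)(\omega),\qquad p\in\cP_k,\ s\ge0,\ \omega\in\bS .
\]
\end{lemma}
\pr Integrating monomials over the sections of $B$ shows that the image of $p(x)\rd x$ under
$x\mapsto\omega\cdot x$ has density $(1-y^2)^{(d-1)/2}g(y)$ on $[-1,1]$, where $g$ is a polynomial
of degree at most $k$. Since $p\in\cP_k$, the polynomial $g$ is a multiple $a(\omega)$ of the $k$th
orthogonal polynomial for this weight. Thus $\hat p(s\omega)=a(\omega)b(s)$, where $b$ depends only
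on $k$ and $d$ and has a zero of exact order $k$ at the origin. The coefficient of $s^k$ shows that
$a(\omega)$ is proportional to $\int_B(\omega\cdot x)^kp(x)\rd x$, so $a\in\cS_k$. By Plancherel's
theorem $p\mapsto a$ is an isometry once $b$ is multiplied by a suitable constant. It is onto
because $\dim\cP_k=\dim\cS_k$.
\epr

Now assume (a). By Lemma~\ref{lem:fdd}, $\lambda=\lambda'$. In what follows $t$ runs through the
positive integers.

\medskip
$1^0$. \emph{Long time lags.} Put $E_{\ge k}:=I-\sum_{j<k}E_j$. If $f=E_{\ge k}f$, then Taylor's
formula and Lemma~\ref{lem:zernike} give, for all $s\ge0$,
\[
 |\hat f(s\omega)|\le C_ks^k\|f\|,\qquad
 |\hat f(s\omega)-\beta_ks^k(Z_kE_kf)(\omega)|\le C_ks^{k+1}\|f\| .
\]
Substitute $\xi/\sqrt t$ for $\xi$ in
$\langle\tilde K_tf,g\rangle=\int e^{-t\tilde\psi}\hat f\,\overline{\hat g}\,\rd\xi$. By
Lemma~\ref{lem:psi}, $t\tilde\psi(\xi/\sqrt t)\to Q(\xi)$ and
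$t\re\tilde\psi(\xi/\sqrt t)\ge c\min\{|\xi|,|\xi|^2\}$. Dominated convergence, followed by
integration over the radius, gives in operator norm
\begin{equation}\label{eq:limit}
 \lim_{t\to\infty}t^{(k+l+d)/2}E_{\ge l}\tilde K_tE_{\ge k}=c_{kl}\,Z_l^{-1}T_{lk}Z_kE_k,
 \qquad T_{lk}:=\Pi_l\,Q^{-(k+l+d)/2}\big|_{\cS_k}.
\end{equation}
Here $Q$ is restricted to $\bS$, and $c_{kl}=\frac12\beta_k\beta_l\Gamma(\frac{k+l+d}2)$ does not
depend on $Y$. The operators $T_{kk}$ are positive definite.

Let $v:=\one_Be^{-\theta\cdot x}$. By \eqref{eq:tilt},
\[
 m_Y(t_1,\dots,t_n)=e^{\kappa\sum t_j}\langle\tilde K_{t_1}\cdots\tilde K_{t_n}v,\,Jv\rangle .
\]
The case $k=l=0$ of \eqref{eq:limit} shows that $m_Y(t)\sim Ce^{\kappa t}t^{-d/2}$ with $C>0$.
Hence $\kappa=\kappa'$.

\medskip
$2^0$. \emph{An intertwining operator.} Regard a pair $(T,T')$ of operators on $L^2(B)$ as an
operator on $L^2(B)\oplus L^2(B)$. Let $\cM$ be the closure, in the weak operator topology, of the
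unital algebra generated by the pairs $(\tilde K_t,\tilde K_t')$. By Lemma~\ref{lem:fdd} and
step~$1^0$,
\begin{equation}\label{eq:state}
 \langle Tv,Jv\rangle=\langle T'v',Jv'\rangle,\qquad (T,T')\in\cM .
\end{equation}
We claim that $(E_k,E_k)\in\cM$ for all $k$. Suppose that this holds for all smaller indices. Then
the pair of limits in \eqref{eq:limit} with $l=k$ lies in $\cM$. Both limits are positive definite
on $\cP_k$ and vanish on its orthogonal complement. Applying a polynomial that equals $0$ at the
origin and $1$ at all their nonzero eigenvalues proves the claim.

Since $J=\sum_k(-1)^kE_k$ in the strong topology, $(J,J)\in\cM$. Moreover
$\tilde K_t^*=J\tilde K_tJ$, so $\cM$ is closed under adjoints, although $Y$ need not be symmetric.
Replacing $T$ by $JT^*T$ in \eqref{eq:state} gives $\|Tv\|=\|T'v'\|$. Hence $Tv\mapsto T'v'$ extends
to a unitary map between the closures of $\{Tv\}$ and $\{T'v'\}$. Extend it by zero on the
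orthogonal complement, and call the result $V$. The two closures are reducing subspaces, so
\[
 VT=T'V,\quad V^*T'=TV^*\quad\text{for }(T,T')\in\cM,\qquad Vv=v',\quad V^*v'=v .
\]
In particular $V$ preserves each $\cP_k$. Let $w_k:=Z_kVZ_k^{-1}$, a contraction on $\cS_k$.

\medskip
$3^0$. \emph{The operators $w_k$ are consistent.} Call a pair $(S,S')$ of maps $\cS_k\to\cS_l$
admissible if $w_lS=S'w_k$ and $w_l^*S'=Sw_k^*$. Admissibility is preserved by linear combinations,
compositions, inverses, adjoints and limits. By \eqref{eq:limit} the pairs $(T_{lk},T'_{lk})$ are
admissible.

If $h\in\cS_k$, then $Qh\in\cS_{k+2}$ and $T_{k+2,k+2}(Qh)=T_{k+2,k}h$. So multiplication by
$(Q,Q')$ is admissible from $\cS_k$ to $\cS_{k+2}$. Compose
$Q^{j+1}:\cS_k\to\cS_{k+2j+2}$ with the adjoint of $Q^j:\cS_{k+2}\to\cS_{k+2j+2}$. This shows that
\[
 \big(\Pi_{k+2}Q^{2j+1},\ \Pi_{k+2}(Q')^{2j+1}\big):\ \cS_k\to\cS_{k+2}
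\]
is admissible for every $j\ge0$. Odd polynomials approximate the constant $1$ uniformly on compact
subsets of $(0,\infty)$. Hence the inclusion $\cS_k\subset\cS_{k+2}$, paired with itself, is
admissible. In other words, $w_{k+2}=w_k$ and $w_{k+2}^*=w_k^*$ on $\cS_k$. It follows that
$w_{k+2}$ preserves $\cH_{k+2}=\cS_{k+2}\ominus\cS_k$. So there is a contraction $w$ on $L^2(\bS)$
that preserves each $\cH_m$ and equals $w_k$ on each $\cS_k$.

Let $W$ be the associated operator on $L^2(\bR^d)$. For $p\in\cP_k$,
\[
 \widehat{Vp}=b_k\,wZ_kp=W\hat p=\widehat{Wp}.
\]
Thus $V$ is the restriction of $W$ to $L^2(B)$. The relations $Vv=v'$ and $V^*v'=v$ now give
\eqref{eq:w2} for $s\le1$, and analyticity in $s$ gives it for all $s$.

\medskip
$4^0$. \emph{Continuation outside the ball.} Let $A:=W\tilde P_1-\tilde P_1'W$. We know that
$\one_BA\one_B=0$. By Lemma~\ref{lem:psi}, every function in the range of $A$ or of $A^*$ has its
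Fourier transform in $e^{-c|\xi|}L^2$, and is therefore real analytic. Such a function is zero if it
vanishes on $B$. Hence $A\one_B=0$, that is, $\one_BA^*=0$, and consequently $A^*=0$. In Fourier
variables this reads
\[
 w\,e^{-\tilde\psi(s\,\cdot)}=e^{-\tilde\psi'(s\,\cdot)}\,w
\]
for almost all $s$, and so for all $s$ by continuity.

Finally fix $s$. The same relation holds for the ratios
$\exp\{\tilde\psi(js\,\cdot/n)-\tilde\psi((j-1)s\,\cdot/n)\}$, $1\le j\le n$. For large $n$ the
exponents are uniformly small on $\bS$ in both systems. Expanding the logarithm in a power series
and summing over $j$ yields \eqref{eq:w1}.
\epr

\subsection{Linked functions}
From now on $w$ is as in Theorem~\ref{th:sphere}(b). We first record what \eqref{eq:w2} says. The
case $s=0$ gives $w1=w^*1=1$. Comparing powers of $s$ gives
$w(\theta\cdot\omega)^m=(\theta'\cdot\omega)^m$ and $w^*(\theta'\cdot\omega)^m=(\theta\cdot\omega)^m$.
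For $m=1$ this implies $|\theta|=|\theta'|$. By the Funk--Hecke formula,
$\int_\bS h(\omega)(\theta\cdot\omega)^m\rd\omega=c_mh(\theta)$ for $h\in\cH_m$, with $c_m\ne0$. Hence
\begin{equation}\label{eq:theta}
 |\theta|=|\theta'|,\qquad\text{and}\qquad h(\theta)=h(\theta')\ \text{ whenever } h\in\cH_m,\ wh=h .
\end{equation}

Call a real continuous function $f$ on $\bR^d$ \emph{linked} if there is a real continuous function
$f'$, its \emph{partner}, such that
\[
 w\,f(s\,\cdot)=f'(s\,\cdot)\,w,\qquad s\ge0 .
\]
For bounded functions this is equivalent to $Wf=f'W$. Applying both sides to $1$ gives
$f'(s\,\cdot)=w[f(s\,\cdot)]$, so the partner is unique. Taking adjoints shows that the two systems
play symmetric roles, with $w^*$ in place of $w$. We use the following immediate facts.
\begin{itemize}
\item Radial functions are linked and are their own partners. The functions $\re\tilde\psi$ and
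$\im\tilde\psi$ are linked, with partners $\re\tilde\psi'$ and $\im\tilde\psi'$. This follows from
\eqref{eq:w1}, because $w$ commutes with $J$ and $\tilde\psi(-\xi)=\overline{\tilde\psi(\xi)}$.
\item Any continuous function of finitely many linked functions is linked, by Weierstrass' theorem.
If $f$ is linked, so are $f(ax)$ for $a>0$ and $\chi(|x|)f(x/|x|)$ for $\chi\in C_c(0,\infty)$. The
partners are given by the same formulas.
\item If linked pairs converge pointwise and locally boundedly to a pair of continuous functions,
the limit pair is linked. In the same way, $W\one_{\{f<c\}}=\one_{\{f'<c\}}W$.
\item Since $w^*1=1$, the functions $f$ and $f'$ have the same mean on each centered sphere. By the
second fact they have the same distribution, and hence the same range, on each such sphere.
\end{itemize}
Write $x\sim x'$ if $f(x)=f'(x')$ for all linked $f$. Every $x$ is related to some $x'$, and
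conversely. Indeed, for linked $f_1,\dots,f_n$ the partner of $\sum_j(f_j-f_j(x))^2$ vanishes
somewhere on the sphere of radius $|x|$, and this sphere is compact. Also put
\[
 [x]:=\{y:\ f(y)=f(x)\text{ for all linked }f\}.
\]
Let $\cC^1$ be the set of linked $g$ such that both $g$ and $g'$ are continuously differentiable.

\begin{lemma}\label{lem:flow}
If $f$ is linked and $g\in\cC^1$, then $f(x+\nabla g(x))$ is linked, with partner
$f'(x+\nabla g'(x))$.
\end{lemma}
\pr By truncation we may assume that $f$ is bounded. For $\tau>0$ let $G_\tau$ be the Fourier
multiplier $e^{-i|\xi|^2/(2\tau)}$, and put
$A_\tau:=e^{-i\tau g}G_\tau^*\,f\,G_\tau e^{i\tau g}$. Then $WA_\tau=A_\tau'W$. For
$u\in L^2(\bR^d)$ we have $\langle A_\tau u,u\rangle=\int f\,\rd\mu_\tau$, where
$\mu_\tau:=|G_\tau e^{i\tau g}u|^2\rd x$. A computation in Fourier variables gives
\[
 (G_\tau^*e^{i\eta\cdot x}G_\tau u)(x)=e^{i|\eta|^2/(2\tau)}e^{i\eta\cdot x}u(x+\eta/\tau).
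\]
Therefore, as $\tau\to\infty$,
\[
 \int e^{i\eta\cdot x}\rd\mu_\tau
 =e^{\frac{i|\eta|^2}{2\tau}}\int e^{i\eta\cdot x+i\tau[g(x+\eta/\tau)-g(x)]}
 u(x+\eta/\tau)\overline{u(x)}\,\rd x
 \ \longrightarrow\ \int e^{i\eta\cdot(x+\nabla g(x))}|u(x)|^2\rd x .
\]
By L\'evy's continuity theorem and polarization, $A_\tau$ converges weakly to multiplication by
$f(x+\nabla g(x))$. The same holds for $A'_\tau$, and the relation $WA_\tau=A'_\tau W$ passes to the
limit.
\epr

For $f,g\in\cC^1$, the function $\nabla f\cdot\nabla g$ is the limit of
$\epsilon^{-1}[f(x+\epsilon\nabla g)-f(x)]$. Hence it is linked, with partner
$\nabla f'\cdot\nabla g'$. Define the linear subspaces
\[
 \cN_x:=\{\nabla g(x):g\in\cC^1\},\qquad \cN'_{x'}:=\{\nabla g'(x'):g\in\cC^1\}.
\]
The choice $g=|x|^2/2$ shows that $x\in\cN_x$.

\begin{lemma}\label{lem:iso}
If $x\sim x'$, there is a linear isometry $O$ of $\cN_x$ onto $\cN'_{x'}$ such that $Ox=x'$ and
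$f'(Oy)=f(y)$ for all $y\in\cN_x$ and all linked $f$.
\end{lemma}
\pr We have $\nabla f(x)\cdot\nabla g(x)=\nabla f'(x')\cdot\nabla g'(x')$ for $f,g\in\cC^1$. So
$O:\nabla g(x)\mapsto\nabla g'(x')$ is a well-defined linear isometry, and $Ox=x'$. Any $y\in\cN_x$
can be written as $x+\nabla g(x)$, and then $Oy=x'+\nabla g'(x')$. Apply Lemma~\ref{lem:flow}.
\epr

\begin{lemma}\label{lem:dist}\mbox{}
\begin{itemize}
\item[\rm(i)] For $x\in\bS$ the function $\dist(\cdot,[x])$ is linked.
\item[\rm(ii)] Every linked function is a uniform limit on $\bS$ of functions in $\cC^1$ with
Lipschitz gradients.
\end{itemize}
\end{lemma}
\pr We start with a property of spherical means. Let $U$ be open and nonempty, and let
$U_\varrho:=\{\dist(\cdot,U)<\varrho\}$. Then $u\in L^2(\bR^d)$ vanishes on $U_\varrho$ if and only
if $u*\phi=0$ on $U$ for all smooth radial $\phi$ with support in $\{|y|<\varrho\}$. Necessity is
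clear. For sufficiency write $\phi(y)=\phi_0(|y|^2)$. For $h\in\cH_m$ one has
$h(\partial)\phi(y)=2^mh(y)\phi_0^{(m)}(|y|^2)$, and $\phi_0^{(m)}$ can be any function in
$C_c^\infty(0,\varrho^2)$. Differentiating $u*\phi$ at $z\in U$, we find that $u(z-\cdot)$ is
orthogonal to a total subset of $L^2(\{|y|<\varrho\})$. So $u$ vanishes on $U_\varrho$.

Now let $f$ be linked, and let $U=\{f<c\}$ be nonempty and $U'=\{f'<c\}$. The operator $W$ commutes
with radial convolutions and $W\one_U=\one_{U'}W$. So if $u$ vanishes on $U_\varrho$, then $Wu$
vanishes on $U'_\varrho$. This means $\one_{U'_\varrho}W=\one_{U'_\varrho}W\one_{U_\varrho}$. The same
argument for $W^*$ gives $W\one_{U_\varrho}=\one_{U'_\varrho}W\one_{U_\varrho}$. Hence
$W\one_{U_\varrho}=\one_{U'_\varrho}W$. Integrating over $\varrho$, we conclude that
\begin{equation}\label{eq:dist}
 \dist(\cdot,\{f<c\})\ \text{ is linked, with partner }\ \dist(\cdot,\{f'<c\}).
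\end{equation}

(i) By the Lindel\"of property, countably many linked functions $f_j$ suffice to define $[x]$. Then
$[x]$ is the zero set of the linked function
$f(y)=\big||y|-1\big|+\sum_j2^{-j}\min\{1,|f_j(y)-f_j(x)|\}$. Let $c\downarrow0$ in \eqref{eq:dist}.

(ii) After a radial cutoff we may assume that $f$ and $f'$ have compact support. For any bounded
linked $f$,
\[
 f_\epsilon(x):=\inf_y\Big\{f(y)+\frac{|x-y|^2}{2\epsilon}\Big\}
 =\inf_c\Big\{c+\frac{\dist^2(x,\{f<c\})}{2\epsilon}\Big\},
\]
where $c$ runs over the rationals above $\inf f=\inf f'$. By \eqref{eq:dist}, $f_\epsilon$ is linked,
with partner $(f')_\epsilon$. Hence $-(-f_\epsilon)_{\epsilon/2}$ is linked as well. The theorem of
Lasry and Lions (1986) states that, for bounded uniformly continuous $f$, this function has a
Lipschitz gradient and converges uniformly to $f$ as $\epsilon\to0$. It applies to both $f$ and $f'$.
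\epr

To prove that $Y$ and $Y'$ are congruent, it suffices to find an orthogonal $O$ with
$\tilde\psi'\circ O=\tilde\psi$ and $O\theta=\theta'$. We are free to replace $Y'$ by $O^{-1}Y'$ for
any orthogonal $O$. This replaces $wh$ by $(wh)\circ O$, each partner $f'$ by $f'\circ O$, and
$\theta'$ by $O^{-1}\theta'$.

\begin{lemma}\label{lem:full}
If $\cN_x=\bR^d$ for some $x\in\bS$, then $Y$ and $Y'$ are congruent.
\end{lemma}
\pr By Lemma~\ref{lem:iso} we may assume that $f'=f$ for all linked $f$. Let $G$ be the compact group
of orthogonal maps that preserve all linked functions. It remains to show that $\theta'\in G\theta$.

The set $\Omega:=\{x\in\bS:\cN_x=\bR^d\}$ is nonempty, relatively open and $G$-invariant. For
$x\in\Omega$, Lemma~\ref{lem:iso} gives $[x]=Gx$. Let $\phi$ be a real continuous $G$-invariant
function on $\bS$ that vanishes off $\Omega$. It is constant on every class $[x]$. By the
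Stone--Weierstrass theorem it is a uniform limit on $\bS$ of linked functions, so $w\phi=\phi$.
Therefore $w$ fixes the projection of $\phi$ onto each $\cH_m$.

These projections span the $G$-invariant part of $\cH_m$. Indeed, suppose that a real invariant
$h\in\cH_m$ is orthogonal to all such $\phi$. Take $\phi=\chi h$ with $\chi$ continuous, invariant,
positive on $\Omega$ and zero elsewhere. Then $h=0$ on $\Omega$, and so $h=0$ by analyticity. (For
$d=1$ we have $\Omega=\bS$.)

By \eqref{eq:theta}, all $G$-invariant harmonic polynomials, and $|x|^2$, take the same value at
$\theta$ and $\theta'$. Hence so do all $G$-invariant polynomials. These separate the orbits of a
compact group, so $\theta'\in G\theta$.
\epr

\subsection{Proof of Theorem~\ref{th:main}}
Sufficiency is clear. For necessity take $w$ from Theorem~\ref{th:sphere}.

If $\tilde\psi$ is radial, then $\tilde\psi'=\tilde\psi$, and any $O$ with $O\theta=\theta'$ will do.
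Otherwise, when $d\ge2$, the real or imaginary part of $\tilde\psi$ is nonconstant on some centered
sphere. Dilating it and extending it homogeneously near $\bS$, we obtain a linked function $g$ such
that $g$ and $g'$ are $C^2$, nonconstant on $\bS$, and homogeneous of degree zero near $\bS$. In
particular $\dim\cN_x\ge2$ for some $x\in\bS$. Thus Lemma~\ref{lem:full} settles the cases $d=1$ and
$d=2$. It leaves only the case
\[
 d=3,\qquad \dim\cN_x\le2\ \text{ for all }x\in\bS ,
\]
which we now assume. By Lemma~\ref{lem:iso}, also $\dim\cN'_{x'}\le2$ for all $x'\in\bS$.

\medskip
$1^0$. \emph{Linked functions are constant on parallel curves.} By Sard's theorem, $g|_\bS$ has a
regular value in its range. Let $\gamma$ be a component of the corresponding level set. It is a
closed $C^2$ curve; parametrize it by arc length $u$. The unit normal
$\sn(u):=\nabla g/|\nabla g|$ at $\gamma(u)$ is $C^1$, and $\dot\sn=-k(u)\dot\gamma$ with $k$
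continuous.

By the dimension bound, $\cN_{\gamma(u)}$ is spanned by $\gamma(u)$ and $\sn(u)$, so it is orthogonal
to $\dot\gamma(u)$. Hence every function in $\cC^1$ is constant on $\gamma$. By
Lemma~\ref{lem:dist}(ii), every linked function is constant on $\gamma$. In particular $|\nabla g|$
has a constant value $a>0$ there. Put
\[
 X(u,\alpha):=\cos\alpha\,\gamma(u)+\sin\alpha\,\sn(u).
\]
This is the value at $\gamma(u)$ of $x+\nabla g_\alpha(x)$, where
$g_\alpha=\frac12(\cos\alpha-1)|x|^2+a^{-1}\sin\alpha\;g\in\cC^1$. By Lemma~\ref{lem:flow}, for every
linked $f$,
\begin{equation}\label{eq:parallel}
 f(X(u,\alpha))=F_f(\alpha)\quad\text{does not depend on }u .
\end{equation}

\medskip
$2^0$. \emph{The curve $\gamma$ is a circle.} The vectors $\partial_\alpha X$ and $\dot\gamma$ form an
orthonormal basis of the tangent plane to $\bS$ at $X$, and
\[
 \partial_uX=(\cos\alpha-k\sin\alpha)\,\dot\gamma,\qquad
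 \partial_u\partial_\alpha X=-(\sin\alpha+k\cos\alpha)\,\dot\gamma .
\]
Let $f$ be linked with a Lipschitz gradient, and let $\nabla_\bS f$ be its tangential gradient.
By \eqref{eq:parallel},
\[
 \nabla_\bS f(X(u,\alpha))=\dot F_f(\alpha)\,\partial_\alpha X(u,\alpha)
\]
when $\cos\alpha\ne k(u)\sin\alpha$, and so for all $\alpha$ by continuity. Fix $u_0$ and take
$\alpha=\operatorname{arccot}k(u_0)\in(0,\pi)$. Then $\partial_uX(u_0,\alpha)=0$. Since
$\nabla_\bS f$ is Lipschitz, the left side has zero $u$-derivative at $u_0$. On the right side
$\partial_u\partial_\alpha X=-\dot\gamma/\sin\alpha\ne0$. Hence $\dot F_f(\alpha)=0$.

Suppose that $k$ is not constant. Then the range $I$ of $\operatorname{arccot}k$ is a nondegenerate
interval, and $F_f$ is constant on $I$. By Lemma~\ref{lem:dist}(ii) this holds for every linked $f$.
The map $X$ is a local diffeomorphism wherever $\cos\alpha\ne k\sin\alpha$. So there is a nonempty
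open set $\Omega_0\subset\bS$ on which all linked functions are constant. Choose $y\in\bS$ with
$g(y)$ different from the value of $g$ on $\Omega_0$. The function $\dist(\cdot,[y])$ is linked by
Lemma~\ref{lem:dist}(i), and it is positive on $\Omega_0$. It decreases strictly when a point of
$\Omega_0$ moves along a shortest arc toward a nearest point of $[y]$. This is a contradiction.

Thus $k$ is constant, and $e:=X(u,\operatorname{arccot}k)$ does not depend on $u$. The closed curve
$\gamma$ is a full circle with axis $e$, and the curves $X(u,\cdot)$ are all the great circles through
$e$. By \eqref{eq:parallel}, every linked function is invariant on $\bS$ under rotations about $e$.
By dilation it is invariant on all of $\bR^3$. The same reasoning applies to the partners. Rotating
$Y'$, we may assume that their axis is also $e$.

\medskip
$3^0$. \emph{Profiles.} From now on $\alpha$ is the angle from $e$. The \emph{profile} $F$ of a linked
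function $f$ is its restriction to a great circle through $e$, regarded as an even $2\pi$-periodic
function of $\alpha$. Let $F'$ be the profile of the partner. The common periods of all profiles
form a group $(2\pi/q)\bZ$ with an integer $q\ge1$. The profile of $g$ has nonzero derivative on some
open interval $I_0\subset(0,\pi/q)$.

Let $x\in\bS$ have angle $\alpha_0\in I_0$, and let $x'\sim x$ have angle $\alpha'$. Then $\cN_x$ is
the plane through $x$ and $e$. The space $\cN'_{x'}$ is two-dimensional, so by axial symmetry it is
the plane through $x'$ and $e$. By Lemma~\ref{lem:iso} and evenness,
$F(\alpha_0+\tau)=F'(\pm\alpha'+\tau)$ for all $\tau$, with a sign that does not depend on $f$. Thus
there is a number $c$ such that
\begin{equation}\label{eq:shift}
 F'(\alpha)=F(\alpha+c)\qquad\text{for all linked }f .
\end{equation}
If $y\in[x]$ has angle $\alpha_1$, then $y\sim x'$ too, and the same argument applies to $y$. It gives
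$F(\alpha_1+\tau)=F(\pm\alpha_0+\tau)$ for all profiles, again with a common sign. So $[x]$ consists
exactly of the points with angles in $\pm\alpha_0+(2\pi/q)\bZ$.

By Lemma~\ref{lem:dist}(i), the angular distance to $[x]$ is the restriction to $\bS$ of a linked
function. Its profile equals $|\alpha-\alpha_0|$ on $[0,\pi/q]$. Two such profiles, with different
$\alpha_0\in I_0$, separate the points of $[0,\pi/q]$. The profiles form a unital algebra, and by
\eqref{eq:shift} this algebra is closed under uniform limits. By the Stone--Weierstrass theorem,
$\cos q\alpha$ is a profile.

The partner profile $\cos q(\alpha+c)$ is even, so $j:=qc/\pi$ is an integer. There are three cases.
\begin{itemize}
\item If $j$ is even, then $F'=F$ for all profiles.
\item If $j$ and $q$ are odd, then $F'(\alpha)=F(\pi-\alpha)$ for all profiles. Reflecting $Y'$ in the
plane $e^\perp$ brings us to $F'=F$.
\item If $j$ is odd and $q$ is even, the partner of $\cos q\alpha$ is $-\cos q\alpha$. This is
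impossible, because partners have equal means over $\bS$, while
$\int_0^\pi\cos q\alpha\,\sin\alpha\,\rd\alpha=2/(1-q^2)\ne0$.
\end{itemize}
So we may assume that $f'=f$ on $\bS$ for all linked $f$, and then everywhere by dilation. In
particular $\tilde\psi'=\tilde\psi$.

\medskip
$4^0$. \emph{The drift.} The operator $w$ fixes the function $\cos q\alpha$ on $\bS$, and so it fixes
the projection of this function onto each $\cH_m$. We have
\begin{align*}
 \int_0^\pi\cos q\alpha\,\cos\alpha\,\sin\alpha\,\rd\alpha&=\frac{2}{4-q^2}\ne0,&&q\text{ odd},\\
 \int_0^\pi\cos q\alpha\,(3\cos^2\alpha-1)\sin\alpha\,\rd\alpha
 &=\frac{-4q^2}{(q^2-1)(q^2-9)}\ne0,&&q\text{ even}.
\end{align*}
Hence $w$ fixes $x\cdot e$ if $q$ is odd, and $3(x\cdot e)^2-|x|^2$ if $q$ is even. By
\eqref{eq:theta}, $|\theta|=|\theta'|$; moreover $\theta'\cdot e=\theta\cdot e$ if $q$ is odd, and
$\theta'\cdot e=\pm\theta\cdot e$ if $q$ is even. Rotations about $e$ preserve $\tilde\psi$. When $q$
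is even, $\pi$ is a common period, and the reflection in $e^\perp$ preserves $\tilde\psi$ as well. In
both cases some orthogonal map preserves $\tilde\psi$ and sends $\theta$ to $\theta'$. This completes
the proof.
\epr

\subsection{Proof of Theorem~\ref{th:high}}
(i) If $Y^+$ and $Y^-$ were congruent, \eqref{eq:pm} would give $\Phi\circ O=-\Phi$ for some
orthogonal $O$. The same would then hold for the Laplacian of $\Phi$, which is
$8|\eta|^2-24\xi_1^2$. This is impossible, since that quadratic form has three positive eigenvalues
and one negative eigenvalue.

By \eqref{eq:pgf} it remains to show that $m_{Y^+}=m_{Y^-}$. We use the classical reduction of radial
functions on $\bR^3$ to odd functions on $\bR$. Write $x=(x_1,y,z)\in\bR\times\bR^3\times\bR^{d-4}$.
For functions of the form $f(x_1,|y|,z)$ put
\[
 (Sf)(x_1,\rho,z):=\sqrt{2\pi}\,\rho\,f(x_1,|\rho|,z),\qquad (x_1,\rho,z)\in\bR^{d-2}.
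\]
Then $S$ is an isometry into $L^2(\bR^{d-2})$. Also $\widehat{Sf}=-iS\hat f$, because the radial
Fourier transform in $\bR^3$ is a sine transform.

The operators $P_t^\pm$ and $\one_B$ preserve functions of this form. The map $S$ carries $\one_B$ to
the indicator of the unit ball $B^\flat\subset\bR^{d-2}$. It carries $P_t^\pm$ to the Fourier
multiplier obtained from \eqref{eq:pm} by writing a real variable $\sigma$ in place of $|\eta|$, so
that $\Phi$ becomes $\re(\xi_1+i\sigma)^4$. Let $K_t^{\flat\pm}$ be the compression of this multiplier
to $L^2(B^\flat)$. For $u\in\bR^2$ let $l_u:=u_1x_1+u_2\rho$, and define the real quadratic forms
\[
 q_\pm(u):=\langle K^{\flat\pm}_{t_1}\cdots K^{\flat\pm}_{t_n}l_u,\,l_u\rangle .
\]
Since $S\one_B=\sqrt{2\pi}\,\rho\one_{B^\flat}$, we have $m_{Y^\pm}(t_1,\dots,t_n)=2\pi q_\pm(0,1)$.

Rotation of the $(x_1,\rho)$-plane through $\pi/2$ preserves $B^\flat$ and both multipliers. A
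quadratic form on $\bR^2$ that is invariant under this rotation is a multiple of $|u|^2$. Rotation
through $\pi/4$ changes the sign of $\re(\xi_1+i\sigma)^4$, and so it exchanges $q_+$ and $q_-$.
Therefore $q_+=q_-$, as required.

(ii) The function $Q(x)=\lim_{\epsilon\to0}\epsilon^{-2}\re\tilde\psi(\epsilon x)$ is linked, with
partner $Q'$. Taking inner products of gradients repeatedly shows that $x^T\Sigma^jx\in\cC^1$ for all
$j\ge0$. Hence $\Sigma^jx\in\cN_x$. If the eigenvalues of $\Sigma$ are distinct and $x\in\bS$ has a
nonzero component along each eigenvector, these vectors span $\bR^d$. Lemma~\ref{lem:full} applies.
\epr

\section{Proofs for Section~\ref{sec:est}}\label{sec:proofs-est}

\subsection{Proof of Theorem~\ref{th:est}}
The second statement follows from Theorem~\ref{th:high}(i). To prove the first, fix $\pi$ and put
\[
 I_i:=\prod_{k\in\pi}\one\{N(i+k)=0\},\qquad U_i:=\bigcup_{k\in\pi}(B-Y_{i+k}).
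\]
The sequence $\{I_i\}$ is stationary with mean $p_\pi$. By \eqref{eq:void},
$\bE I_0I_i=p_\pi^2e^{a_i}$ with $a_i:=\lambda\bE\vol(U_0\cap U_i)$. Hence, with $m_Y(0):=\vol(B)$,
\[
 0\le\operatorname{cov}(I_0,I_i)=(1-e^{-a_i})\,\bE I_0I_i\le a_i
 \le\lambda\sum_{k,l\in\pi}m_Y(|i+k-l|).
\]
Next, $m_Y(j)\le\int|e^{-\psi}|^j|\hat\one_B|^2\rd\xi$. This bound is a continuous function on
$\Theta$. It decreases to zero as $j\to\infty$, because (A1) implies $\re\psi>0$ off the origin, as in
the proof of Lemma~\ref{lem:psi}. By Dini's theorem the convergence is uniform. Thus the variance of
$\hat p_\pi$ tends to zero uniformly on $\Theta$, and so does $\bE_\vartheta D(\hat p,p(\vartheta))$.
By the definition of $\hat\vartheta_n$,
\[
 D(p(\hat\vartheta_n),p(\vartheta))\le2D(\hat p,p(\vartheta))+1/n .
\]

Each $p_\pi$ is continuous in $\vartheta$, since the volume in \eqref{eq:void} is a bounded continuous
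function of finitely many increments of $Y$. By Lemma~\ref{lem:fdd} and Theorem~\ref{th:main},
$D(p(\vartheta),p(\vartheta'))=0$ implies $\ell(\vartheta,\vartheta')=0$. So for each $\epsilon>0$ the
function $D(p(\vartheta),p(\vartheta'))$ is bounded away from zero on the compact set
$\{\ell\ge\epsilon\}\subset\Theta\times\Theta$. Since $\ell$ is bounded on $\Theta\times\Theta$, the
result follows.
\epr

\end{document}
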